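# The Typical Face Numbers of Random Polytopes with General Coordinate Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convex hull of $n$ random points in $\mathbb R^d$ has exponentially many faces when $d$ is proportional to $n$. For Gaussian points, the growth rates of the mean face numbers are known from the work of Vershik and Sporyshev and of Donoho and Tanner. Beyond the neighbourly regime, those rates only bound from above the face numbers of a typical polytope. We prove that they are the typical rates, for faces of every dimension, and that they are universal among independent sub-Gaussian coordinates with bounded densities. The same holds for the centrally symmetric polytopes of compressed sensing. The proof adapts a principle from the study of neural network loss surfaces: a deterministic term of low rank cannot raise the complexity of a Gaussian landscape.

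## 1 Introduction

Random polytopes are a classical subject in geometric probability and a working tool in high dimensions. Their facets are the vertices of random linear programmes. Their faces list the sparse signals that $\ell_1$ minimisation recovers from random measurements [DT05, Don06]. In these applications the dimension $d$ is comparable to the number of points $n$, and the face numbers grow exponentially.

One line of work computes mean face numbers for Gaussian points. Exact formulae were found in [AS92, BV94, BH99], and their exponential rates were analysed in [VS92, DT05, Don06]. Mean facet numbers in further regimes are treated in [BLR18, BO22]. This work revealed a phase transition: below the *weak threshold* almost every set of $k$ points spans a face, and above it almost none does.

A second line of work asks whether Gaussianity matters. Donoho and Tanner observed the same threshold for many other distributions [DT09], and this universality was proved in [BLM15, OT18]. Those theorems decide whether the proportion of faces tends to one or to zero. They do not give its order when it is exponentially small, as it is for facets.

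Two questions remain. Does a typical polytope have as many faces as the mean suggests? Does the answer depend on the distribution? Variance estimates and central limit theorems are available for fixed $d$ [BV07, CY15], but we know of no answer above the threshold when $d$ is proportional to $n$, even for the facets of a Gaussian polytope. The corresponding questions for spin glasses are studied in [Sub17, SZ21] and [CLS26, KM26].

In this work we answer both questions on the exponential scale, for all face dimensions at once.

Our starting point is the analysis of loss surfaces by Baskerville, Keating, Mezzadri and Najnudel [BKMN21]. There, a general activation function adds a deterministic term to a spin glass. That term enters the Kac–Rice formula as a perturbation of finite rank and leaves the logarithmic complexity unchanged. We prove a counterpart for polytopes: appending a few arbitrary deterministic coordinates to Gaussian points cannot raise the growth rate of the mean face numbers. We then apply it twice. Conditioning on the presence of a face amounts to appending two such coordinates, which shows that the mean is typical. The coordinates on which a normal vector is localised can be treated in the same way, which gives universality.

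We borrow the principle of [BKMN21], but none of its formulae. An elementary Gaussian integral replaces its supersymmetric one, and monotonicity in the dimension replaces eigenvalue interlacing.

### 1.1 Random polytopes

Let $M$ be an $n\times d$ matrix with rows $M_i$, where $d<n$. We consider
$$\operatorname{conv}\{M_1,\dots,M_n\}\quad(\tau=1),\qquad \operatorname{conv}\{\pm M_1,\dots,\pm M_n\}\quad(\tau=2).$$
A *label* is a pair $e=(i,\sigma)$, with $\sigma=+1$ if $\tau=1$ and $\sigma=\pm1$ if $\tau=2$. Its point is $p_e=\sigma M_i$. A *signed set* is a set of labels with distinct indices $i$. For $(y,v)\in\mathbb R^d\times\mathbb R$, the *slack* of $e$ is
$$\xi_e=v-p_e\cdot y .$$
A signed set $F$ is a *face* of $M$ if some $(y,v)$, called a *certificate*, has $\xi_e=0$ on $F$ and $\xi_e>0$ for every other label. We write $N_k(M)$ for the number of faces of size $k$. Almost surely in our setting, this is the number of $(k-1)$-dimensional faces of the polytope.

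### 1.2 Outline of results and methods

Section 2 expresses faces in terms of facets and shows that approximate faces become exact when a few dimensions are added. Section 3 states the results. Section 4 proves the low-rank bound. Section 5 deduces the main theorem, and two technical lemmas are proved in the appendices.

Several general devices are taken from elsewhere. Upgrading a probability of $e^{-o(n)}$ by concentration goes back to Frieze [Fri90]. We use the Lindeberg method as in [Cha06], and set aside localised coordinates in the spirit of [OT18, SS24]. The net argument in Appendix A is of the type used in [RV16].

## 2 Polytopes as random landscapes

The support function $y\mapsto\max_e p_e\cdot y$ is a piecewise linear random landscape, and the faces index its cells. We therefore call $n^{-1}\log N_k$ the *complexity*.

### 2.1 Modelling assumptions

We fix a constant $K$, large enough to admit the standard Gaussian law, and assume the following.

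1. The entries $M_{ij}$ are independent, with mean $0$ and variance $1$.
2. They satisfy $\mathbb E\exp(M_{ij}^2/K^2)\le2$.
3. Each has a density bounded by $K$.

The letter $G$ denotes a matrix of independent standard Gaussians. We use three standard consequences of the assumptions.

- For a unit vector $y$, the variable $M_i\cdot y$ is sub-Gaussian with a constant depending only on $K$ [Ver18].
- There is $C_1=C_1(K)$ with $\mathbb P(\|M\|>C_1\sqrt n)\le e^{-n}$ [Ver18].
- A linear combination of distinct entries whose coefficient vector has unit length has density at most $\sqrt2K$ [RV15, Theorem 1.2].

### 2.2 Faces in terms of facets

An $n\times D$ matrix is in *general position* if the points of every signed set of size $D+1$ are affinely independent. Its polytope is then simplicial, and its *facets* are its faces of size $D$.

**Lemma 2.1.** (a) If the column space of $M$ lies in that of $M'$, then every face of $M$ is a face of $M'$.

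(b) If $M$ is in general position and $1\le k<k+j\le d$, then
$$|\log N_{k+j}-\log N_k|\le\log\left(\tau^j\tbinom nj\right).$$

*Proof.* The slacks depend only on $v$ and $My$, which gives (a). For (b), every face lies in a facet, and every non-empty subset of a face is a face. Hence $N_k\le\binom{k+j}{j}N_{k+j}$ and $N_{k+j}\le\tau^j\binom njN_k$. ∎

Let $M$ have $D\ge3$ columns, and let $M^\circ$ be $M$ without its last two columns. Suppose both are in general position. For a signed set $S$ of size $D$, the equations
$$\sum_{e\in S}\lambda_e=0,\qquad\sum_{e\in S}\lambda_ep_e^\circ=0$$
have a non-zero solution $\lambda^S$. It is unique up to scale and has no zero entry. Let $X_k(M)$ count the triples $(S,F,\pm)$ such that $S$ is a facet, $F\subset S$ has size $k$, and $\pm\lambda^S\ge0$ on $S\setminus F$. The next lemma is a deterministic form of the projection argument behind the formula of [AS92].

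**Lemma 2.2.** For $1\le k\le D$,
$$N_k(M)-N_k(M^\circ)\le X_k(M)\le2N_k(M).$$

*Proof.* Let $\Pi$ be the plane of the last two coordinates. For a face $F$ of size $k$, let $T$ be the tangent cone of the polytope at a relative interior point of $\operatorname{conv}\{p_e:e\in F\}$. The boundary of $T$ is the union, over facets $S\supset F$, of the cones
$$\Big\{\sum_{e\in S}\lambda_ep_e:\ \sum_{e\in S}\lambda_e=0,\ \lambda\ge0\text{ on }S\setminus F\Big\}.$$
A triple $(S,F,\pm)$ is thus a ray of $\Pi$ lying in one of these cones.

If $T\cap\Pi=\{0\}$, there is a linear functional which vanishes on $\Pi$ and on the lineality space of $T$, and is negative on the rest of $T$. It certifies that $F$ is a face of $M^\circ$. Otherwise $\Pi$ contains a ray of $\partial T$, so $F$ occurs in a triple. This proves the first inequality.

As $\lambda^S$ has no zero entry, distinct triples with the same $F$ give distinct rays. No facet is parallel to $\Pi$, so each such ray lies on the boundary of the planar convex cone $T\cap\Pi$. There are at most two such rays. ∎

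### 2.3 Approximate faces

Put $\psi(x)=x^4/(1+x^2)$ and define the penalty
$$\mathcal E_F(y,v;M)=\sum_{e\in F}\psi(\xi_e)+\sum_{e\notin F}\psi(\min\{\xi_e,0\}).$$
For a constant $C_0$, let
$$\Omega_d=\{(y,v)\in\mathbb R^d\times\mathbb R:\ |y|=1,\ |v|\le C_0,\text{ and }v\ge0\text{ if }\tau=2\}.$$

**Lemma 2.3.** For every $\epsilon>0$ there is $t=t(\epsilon,K,C_0)>0$ with the following property for large $n$. Let $M$ be an $n\times d$ matrix satisfying the assumptions, and let $M'$ consist of its first $d'\le d-\epsilon n$ columns. With probability at least $1-e^{-n/2}$, every signed set $F$ with
$$\min_{\Omega_{d'}}\mathcal E_F(\,\cdot\,;M')\le tn$$
is a face of $M$.

The proof is in Appendix A.

## 3 Statement of results

Let $\phi$ and $\Phi$ be the standard Gaussian density and distribution function, and let $h$ be the Shannon entropy of a probability vector. Put
$$Q(x)=1-\tau\Phi(-x),\qquad m(x)=\frac{x\Phi(-x)}{\phi(x)}=\int_0^\infty e^{-s-s^2/(2x^2)}\,ds\quad(x>0).$$
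The function $m$ increases from $0$ to $1$. For $0<\delta<1$ and $0\le\kappa\le\delta$, define $a>0$ and $b\in[0,\infty]$ by
$$\delta\,aQ(a)=(1-\delta)\tau\phi(a),\qquad m(b)=1-\kappa/\delta .$$
If $b\le a$, set
$$\Theta(\delta,\kappa)=h(1-\delta,\kappa,\delta-\kappa)+\delta\log\tau+(1-\delta)\log Q(a)+\tfrac\delta2(b^2-a^2)+(\delta-\kappa)\log\Phi(-b).\tag{3.1}$$
If $b\ge a$, set
$$\Theta(\delta,\kappa)=h(\kappa,1-\kappa)+\kappa\log\tau.\tag{3.2}$$
The two expressions agree when $b=a$ (Lemma 4.4), so $\Theta$ is continuous. The curve $b=a$ is the weak threshold of Donoho and Tanner, and $\Theta$ is the growth rate of the Gaussian mean.

**Theorem 3.1.** Let $\tau\in\{1,2\}$, let $d/n\to\delta\in(0,1)$, and let $M$ satisfy the assumptions of Section 2.1. For every $\epsilon>0$ there is $c>0$ such that, for all large $n$,
$$\mathbb P\left(\max_{1\le k\le d}\Big|\frac1n\log N_k(M)-\Theta\Big(\frac dn,\frac kn\Big)\Big|>\epsilon\right)\le e^{-cn}.$$

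**Theorem 3.2.** Let $d/n\to\delta$ and $k/n\to\kappa$ with $0<\kappa<\delta<1$, and let $r=o(n/\log n)$. If $G$ is $n\times d$, then
$$\sup_{U\in\mathbb R^{n\times r}}\mathbb E\,N_k([U,G])\le e^{n\Theta(\delta,\kappa)+o(n)}.$$

No restriction is placed on the size or structure of $U$.

*Remark 3.3.* For $n=2d$ and $\tau=1$ we have $a\approx0.506$, and the polytope typically has $\big(4\Phi(a)e^{-a^2/2}+o(1)\big)^d$ facets. The base is about $2.44$. For comparison, the upper bound theorem allows at most the base $\sqrt{27/4}\approx2.60$.

*Remark 3.4.* For $\tau=2$, $N_k$ counts the sign patterns of $k$-sparse vectors $x$ that $\ell_1$ minimisation recovers uniquely from $M^Tx$ [Don06]. Theorem 3.1 therefore gives the exponential order of the recoverable proportion on the failing side of the phase transition.

## 4 Gaussian expressions for the complexity under a low-rank perturbation

Let $U$ be $n\times r$, let $G$ be $n\times\ell$ with $\ell\ge2$, and suppose $3\le D:=r+\ell<n$. For $e=(i,\sigma)$ and $c=(v,y_U)\in\mathbb R^{r+1}$, put
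$$w_e=(1,-\sigma U_i),\qquad s_e(c)=w_e\cdot c .$$
The slack of $e$ for the matrix $[U,G]$ is then $s_e(c)-\sigma G_i\cdot y$.

Call $U$ *generic* if the vectors $w_e$ of every signed set of size $r+1$ are linearly independent. In that case $U$, together with any number of the Gaussian columns, is almost surely in general position.

Let $\mathcal C=\mathbb R^{r+1}$ if $\tau=1$, and $\mathcal C=\{v>0\}$ if $\tau=2$. For $c\in\mathcal C$, the probability that all labels with index $i$ have positive slack at a fixed unit vector $y$ is
$$q_i(c)=\sum_\sigma\Phi\big(s_{(i,\sigma)}(c)\big)-(\tau-1).$$
For a signed set $S$ of size $D$, write $s_S(c)=(s_e(c))_{e\in S}$, and let $V_S\subset\mathbb R^S$ be the range of $s_S$. It has dimension $r+1$.

The following formula plays the part of the Kac–Rice formula.

**Lemma 4.1.** For generic $U$,
$$\mathbb EX_k([U,G])=4\sum_{|S|=D}\ \sum_{\substack{F\subset S\\|F|=k}}\mathbb E\Big[\mathbf 1_{\mathcal C}(c_S)\prod_{i\notin S}q_i(c_S)\Big]\ \mathbb P\big(g_S\ge0\text{ on }S\setminus F\big).$$
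Here $s_S(c_S)$ is a standard Gaussian vector in $V_S$, and $g_S$ is a standard Gaussian vector in $V_S^\perp$. The product runs over the indices not used by $S$.

*Proof.* Let $G_S$ have rows $\sigma G_i$ for $(i,\sigma)\in S$. Projecting its columns onto $V_S^\perp$ gives an $(\ell-1)\times\ell$ standard Gaussian matrix $\Gamma$. Let $y$ be a unit vector spanning $\ker\Gamma$.

Given $\Gamma$, the vector $G_Sy$ is standard Gaussian in $V_S$, and the hyperplane through $S$ is determined by $s_S(c)=G_Sy$. The variables $G_i\cdot y$ for unused indices are independent standard Gaussians. There are two orientations of the hyperplane, so the conditional probability that $S$ is a facet is $2\,\mathbb E[\mathbf 1_{\mathcal C}(c_S)\prod_i q_i(c_S)]$. This does not depend on $\Gamma$.

The vector $\lambda^S$ spans the orthogonal complement in $V_S^\perp$ of the first $\ell-2$ columns of $\Gamma$. Its direction is therefore uniform in $V_S^\perp$, and its two signs give the other factor of $2$. ∎

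**Lemma 4.2.** There is an absolute constant $C$ such that, for large $n$, every $T\subset S$, every $\eta\in[0,1]$ and every $s\in V_S$ with $|s|\le n$,
$$\mathbb P(g_S\ge0\text{ on }T)\le n^{C(r+1)}\,e^{\eta^2|s|^2/2}\prod_{e\in T}\Phi(-\eta s_e).$$

*Proof.* Completing the square gives
$$e^{\eta^2|s|^2/2}\prod_{e\in T}\Phi(-\eta s_e)=(2\pi)^{-D/2}\int_{x\ge0\text{ on }T}e^{-|x|^2/2-\eta s\cdot x}\,dx .$$
Restrict the integral to points $x=\lambda+z+n^{-2}\mathbf 1$, where

- $\lambda\in V_S^\perp$ is non-negative on $T$ and $|\lambda|\le n$;
- $z\in V_S$ and $|z|\le n^{-2}$.

These points are non-negative on $T$. Since $s\cdot\lambda=0$ and $|z+n^{-2}\mathbf 1|\le2n^{-3/2}$, the exponent is at least $-|\lambda|^2/2-1$. The ball of allowed $z$ has volume at least $n^{-3(r+1)}$. Finally, $|g_S|$ is independent of the direction of $g_S$, so the restriction $|\lambda|\le n$ costs at most a factor of $2$. ∎

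For $\alpha>0$ and $0<\eta\le1$, define
$$H(x)=e^{-(1-\eta^2)x^2/2}\big(\alpha+\eta\Phi(-\eta x)\big),\qquad\Lambda(\alpha,\eta)=\tau\sup_{x\in\mathbb R}\big(\Phi(x)+H(x)\big)-(\tau-1).$$
Letting $x\to\infty$ shows that $\Lambda\ge1$.

**Lemma 4.3.** Fix $\alpha$ and $\eta$. For large $n$, generic $U$ and $k\le D$,
$$\mathbb EX_k([U,G])\le n^{C(r+1)}\,\Lambda^n\,\alpha^{-k}\eta^{-(D-k)}.$$

*Proof.* We apply Lemma 4.1. There are at most $5^n$ pairs $(S,F)$, so the events $|s_S(c_S)|>n-1$ contribute at most $4\cdot5^ne^{-n^2/4}$ in total. This is negligible.

Partition $\mathcal C$ according to the integers $\lfloor n^2s_e(c)\rfloor$, clipped to $[-n^3,n^3]$, as $e$ runs over all labels. The classes are unions of faces of an arrangement of $O(n^4)$ hyperplanes in $\mathbb R^{r+1}$, so there are at most $n^{C(r+1)}$ of them. The partition does not depend on $S$.

Fix a class and a point $c'$ in it, and write $s_e=s_e(c')$. Throughout the class, $q_i\le q_i(c')+2n^{-2}$. Suppose the class contains a point $c$ with $|s_S(c)|\le n-1$. Then $s_S$ varies by at most $n^{-3/2}$ on the class, and the probability that $c_S$ belongs to it is at most $2\exp(-|s_S(c')|^2/2)$.

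Apply Lemma 4.2 with $s=s_S(c')$. The contribution of this class to the term $(S,F)$ is at most $n^{C(r+1)}$ times
$$\prod_{i\notin S}\big(q_i(c')+2n^{-2}\big)\prod_{e\in S}e^{-(1-\eta^2)s_e^2/2}\prod_{e\in S\setminus F}\Phi(-\eta s_e).$$
Multiply by $\alpha^k\eta^{D-k}=\alpha^{|F|}\eta^{|S\setminus F|}$ and sum over all pairs $F\subset S$ of all sizes. The sum factorises, and equals
$$\prod_{i=1}^n\Big(q_i(c')+2n^{-2}+\sum_\sigma H(s_{(i,\sigma)})\Big)\le(\Lambda+2n^{-2})^n\le2\Lambda^n .$$
Summing over the classes completes the proof. ∎

The matrix $U$ has disappeared because each factor was maximised separately. The next lemma shows that this loses nothing: the maximum is attained at the constant slack $a$, which is available without any perturbation.

**Lemma 4.4.** Suppose $0<\kappa<\delta<1$ and $b\le a$. Take $\eta=b/a$ and $\alpha=\kappa\phi(b)/(a\delta)$. Then
$$\log\Lambda-\kappa\log\alpha-(\delta-\kappa)\log\eta$$
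equals (3.1). If $b=a$, it also equals (3.2).

*Proof.* Using $e^{-(1-\eta^2)x^2/2}=\phi(x)/\phi(\eta x)$, we find
$$(\Phi+H)'(x)=(1-\eta^2)\,\phi(x)\left[1-\frac{\alpha x}{\phi(\eta x)}-\frac{\eta x\,\Phi(-\eta x)}{\phi(\eta x)}\right].$$
The bracket is positive for $x\le0$ and strictly decreasing for $x>0$. At $x=a$ it equals $1-\kappa/\delta-m(b)=0$. Hence the supremum defining $\Lambda$ is attained at $a$.

The equations for $a$ and $b$ now give $\Lambda=\tau\phi(a)/(\delta a)$, together with
$$Q(a)=(1-\delta)\Lambda,\qquad\tau\alpha\,e^{(b^2-a^2)/2}=\kappa\Lambda,\qquad\tau\eta\,e^{(b^2-a^2)/2}\Phi(-b)=(\delta-\kappa)\Lambda .$$
Adding the logarithms of these identities, with weights $1-\delta$, $\kappa$ and $\delta-\kappa$, gives (3.1).

If $b=a$, then $\eta=1$ and $\Lambda=1+\tau\alpha$. With $\tau\alpha=\kappa\Lambda$ this gives $\Lambda=1/(1-\kappa)$, and (3.2) follows. ∎

*Proof of Theorem 3.2.* If $b\ge a$, use $N_k\le\tau^k\binom nk$. Suppose $b<a$.

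Almost surely, any $k$ rows of $G$ are linearly independent. A face of $[U,G]$ of size $k$ therefore survives any small enough change of $U$, since a small change of $y$ restores its equalities. By Fatou's lemma we may assume that $U$ is generic.

Remove the Gaussian columns two at a time, applying Lemma 2.2 at each step. Stop when fewer than $k$ columns remain in total, at which point $N_k=0$. This is possible because $k\ge r+2$ for large $n$. Since $\eta\le1$, Lemma 4.3 gives
$$\mathbb EN_k([U,G])\le n^{C(r+1)+1}\Lambda^n\alpha^{-k}\eta^{-(d+r-k)}.$$
Lemma 4.4 completes the proof. ∎

## 5 Asymptotic evaluation of complexity

Until the last step, we assume $d/n\to\delta$ and $k/n\to\kappa$ with $0<\kappa<\delta<1$.

### 5.1 Complexity results with Gaussian coordinates

**Lemma 5.1.** If $b\le a$, then $\mathbb EX_k(G)\ge e^{n\Theta(\delta,\kappa)-o(n)}$.

*Proof.* Use Lemma 4.1 with $r=0$. There are $\tau^d\binom nd\binom dk$ equal terms, the space $V_S$ is spanned by $\mathbf 1$, and $c_S=v\sim\mathcal N(0,1/d)$. Restricting to $v\in[a,a+1/n]$ shows that the first factor is at least
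$$\exp\big(n[(1-\delta)\log Q(a)-\delta a^2/2]-o(n)\big).$$

For the second factor, put $T=S\setminus F$ and write $g_S=x-\bar x\mathbf 1$, where $x$ is standard Gaussian in $\mathbb R^S$ and $\bar x$ is the average of its entries. It suffices that $x\ge0$ on $T$ and $\sum_ex_e\le0$.

Let $b_n$ solve $m(b_n)=1-k/d$, so that $b_n\to b$. Weight the law of $x$ by $\mathbf 1\{x\ge0\text{ on }T\}\,e^{-b_n\sum_e x_e}$. The total mass is $e^{db_n^2/2}\Phi(-b_n)^{d-k}$. After normalisation the entries are independent, and their sum has mean
$$-db_n+(d-k)\phi(b_n)/\Phi(-b_n)=0.$$
By the central limit theorem, the sum lies in $[-\sqrt d,0]$ with probability bounded below. The second factor is thus at least
$$\exp\big(n[\delta b^2/2+(\delta-\kappa)\log\Phi(-b)]-o(n)\big).$$
Multiplying these estimates gives (3.1). ∎

**Lemma 5.2.** For every $\zeta>0$ and all large $n$,
$$\mathbb P\big(N_k(G)\ge e^{n(\Theta(\delta,\kappa)-\zeta)}\big)\ge e^{-2\zeta n}.$$

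*Proof.* If $b>a$, continuity gives $\delta'\in(\kappa,\delta)$ at which $b=a$, because $b=0$ at $\delta'=\kappa$. Then $\Theta(\delta',\kappa)=\Theta(\delta,\kappa)$, and deleting columns cannot increase $N_k$. We may therefore assume $b\le a$.

Write $X=X_k(G)$ and $\Theta=\Theta(\delta,\kappa)$, and let $\mathbb Q$ have density $X/\mathbb EX$ with respect to $\mathbb P$. We first show that
$$\mathbb Q\big(N_k\ge e^{n(\Theta+\zeta)}\big)\to0.\tag{5.1}$$

Let $S=\{(1,+),\dots,(d,+)\}$, and let $F$ consist of its first $k$ labels. Let $y$ be a unit normal to the affine hull of $S$. Let $\lambda\in\mathbb R^n$ be $\lambda^S$, normalised and extended by zeros. Choose the signs of $y$ and $\lambda$ by independent fair coins. By symmetry of the labels, the law of $N_k$ under $\mathbb Q$ is its law conditional on
$$\mathcal A=\{S\text{ is a facet}\}\cap\{\lambda\ge0\text{ on }S\setminus F\}.$$

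*The first event has rank one.* Let $\Gamma$ consist of the coins and the first $d$ rows with their average subtracted. Both $y$ and $\lambda$ are functions of $\Gamma$. Given $\Gamma$, that average and the remaining rows are independent isotropic Gaussian vectors. Hence $u=Gy$ is independent of $(\Gamma,G(I-yy^T))$. Whether $S$ is a facet depends only on $u$.

Let $u'$ be an independent vector with the unconditioned law of $u$, and put
$$G'=G(I-yy^T)+u'y^T.$$
Given $\mathcal A$, the vector $u$ is independent of $(G',\lambda)$. The pair $(G',\lambda)$ has the law of $(G,\lambda)$ conditioned only on the second event. Moreover, the columns of $G$ lie in the span of $u$ and the columns of $G'$.

*The second event has rank one.* Project the first $d-2$ columns of $G'$ onto the $(d-1)$-dimensional space of vectors supported on $S$ with sum zero. They span the hyperplane orthogonal to $\lambda$ in that space. By the linear Blaschke–Petkantschin formula [SW08, Theorem 7.2.1], their law given $\lambda$ is the standard Gaussian law in this hyperplane, weighted by the absolute value of their determinant. All other components of $G'$ are independent standard Gaussians.

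Consequently, given $\lambda$, the matrix $G'$ has a density $\rho$ with respect to the law of the following matrix: take a standard Gaussian matrix $\tilde G$ and project its first $d-2$ columns onto $\lambda^\perp$. The columns of this matrix lie in the span of $\lambda$ and the columns of $\tilde G$.

The absolute determinant is a product of independent variables $\chi_1,\dots,\chi_{d-2}$, and $\mathbb E\chi_j\ge j/\sqrt{j+1}$. Therefore
$$\mathbb E\rho^2=\prod_{j=1}^{d-2}\frac{j}{(\mathbb E\chi_j)^2}\le d .$$

Condition on $\lambda$ and $u$, and use Lemma 2.1(a) and the Cauchy–Schwarz inequality. This gives
$$\mathbb Q\big(N_k\ge e^{n(\Theta+\zeta)}\big)\le\sqrt d\ \sup_{U\in\mathbb R^{n\times2}}\mathbb P\big(N_k([U,\tilde G])\ge e^{n(\Theta+\zeta)}\big)^{1/2}.$$
Theorem 3.2 and Markov's inequality now prove (5.1).

Since $\mathbb Q(X<\mathbb EX/2)\le1/2$ and $X\le2N_k$, it follows that for large $n$
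$$\mathbb Q\big(\mathbb EX/2\le X\le2e^{n(\Theta+\zeta)}\big)\ge\tfrac14 .$$
Undoing the change of measure,
$$\mathbb P\big(N_k\ge\mathbb EX/4\big)\ge\tfrac18\,e^{-n(\Theta+\zeta)}\,\mathbb EX .$$
Lemma 5.1 completes the proof. ∎

### 5.2 Complexity results with general coordinates

Take $C_0=2C_1/\sqrt\kappa$. For a set $I$ of columns, put
$$\Omega^I=\{(y,v)\in\Omega_d:\ |y_j|\le n^{-2/5}\text{ for all }j\notin I\}.$$
Let $\mathcal Y_I\subset\Omega^I$ be an $n^{-1}$-net of cardinality $e^{O(n\log n)}$. For a constant $B>0$ and $\beta=\log^2n$, define the smoothed count
$$Z_I(M)=\sum_{|F|=k}\Big(\sum_{\omega\in\mathcal Y_I}e^{-\beta\mathcal E_F(\omega;M)}\Big)^{B/\beta}.$$
Since $\log|\mathcal Y_I|=o(\beta n)$,
$$\sum_{|F|=k}e^{-B\min_{\mathcal Y_I}\mathcal E_F}\ \le\ Z_I\ \le\ e^{o(n)}\sum_{|F|=k}e^{-B\min_{\mathcal Y_I}\mathcal E_F}.\tag{5.2}$$

Suppose $\|M\|\le C_1\sqrt n$. A certificate with $|y|=1$ of a face of size $k$ has $|v|\sqrt k\le\|M\|$, so it lies in $\Omega_d$. Moving it by $n^{-1}$ produces a penalty of at most $1$, since $\psi(x)\le x^2$. Thus
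$$Z_I(M)\ge e^{-B}\,\#\{\text{faces of size }k\text{ with a certificate in }\Omega^I\}.\tag{5.3}$$

Conversely, fix $\epsilon>0$, take $t$ from Lemma 2.3 and set $B=2/t$. There are at most $3^n$ signed sets, and $3^ne^{-Btn}\le1$. On the event of Lemma 2.3, with $Z_I$ defined in dimension $d'$, (5.2) therefore gives
$$Z_I(M')\le e^{o(n)}\big(N_k(M)+1\big).\tag{5.4}$$

**Lemma 5.3.** Fix $B$. The following hold uniformly in $I$ and in matrices $M$ satisfying the assumptions.

(a) For every $\zeta>0$ there is $c>0$ such that $\mathbb P(|\log Z_I-\mathbb E\log Z_I|>\zeta n)\le2e^{-cn}$.

(b) Let $M^I$ be obtained by replacing the columns outside $I$ with independent standard Gaussian columns. Then
$$|\mathbb E\log Z_I(M)-\mathbb E\log Z_I(M^I)|=o(n).$$

The proof is in Appendix B.

*Proof of Theorem 3.1.* Fix $0<\epsilon<\min\{1-\delta,\delta-\kappa\}$, and choose $B$ as above.

*Upper bound.* A unit vector has at most $n^{4/5}$ entries exceeding $n^{-2/5}$ in absolute value. By (5.3), outside an event of probability $e^{-n}$,
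$$N_k(M)\le e^B\sum_{|I|\le n^{4/5}}Z_I(M).\tag{5.5}$$

Fix such an $I$, and append $\lceil\epsilon n\rceil$ Gaussian columns to $M^I$ to form $M^+$. Condition on the columns in $I$ and apply Theorem 3.2 with $r=|I|$. This gives
$$\mathbb EN_k(M^+)\le e^{n\Theta(\delta+\epsilon,\kappa)+o(n)},$$
uniformly in $I$. By Markov's inequality and (5.4), with probability at least $1/2$,
$$\log Z_I(M^I)\le n\Theta(\delta+\epsilon,\kappa)+o(n).$$
By Lemma 5.3, the same bound holds for $\mathbb E\log Z_I(M^I)$, and hence for $\mathbb E\log Z_I(M)$.

The sum in (5.5) has $e^{o(n)}$ terms. Lemma 5.3(a) and a union bound show that, with probability at least $1-e^{-cn}$,
$$n^{-1}\log N_k(M)\le\Theta(\delta+\epsilon,\kappa)+2\epsilon .$$

*Lower bound.* Let $M'$ consist of the first $d-\lceil\epsilon n\rceil$ columns of $M$. Let $G$ be Gaussian of the same size, and write $\Theta'=\Theta(\delta-\epsilon,\kappa)$.

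Multiplying $G$ on the right by an independent Haar orthogonal matrix preserves its law, its norm and its faces. It also makes the direction $y$ of any chosen certificate uniform. A uniform unit vector satisfies $\|y\|_\infty\le n^{-2/5}$ with probability tending to one. So, with conditional probability at least $1/2$, at least half the faces of the rotated matrix have such a certificate.

Lemma 5.2 and (5.3) now give, for every small $\zeta>0$ and all large $n$,
$$\mathbb P\big(\log Z_\emptyset(G)\ge n(\Theta'-2\zeta)\big)\ge e^{-3\zeta n}.$$
Since $\zeta$ is arbitrary, Lemma 5.3(a) forces $\mathbb E\log Z_\emptyset(G)\ge n\Theta'-o(n)$. By Lemma 5.3(b), the same holds for $M'$. Lemma 5.3(a) and (5.4) then show that, with probability at least $1-e^{-cn}$,
$$n^{-1}\log N_k(M)\ge\Theta(\delta-\epsilon,\kappa)-2\epsilon .$$

*All face dimensions.* As $\Theta$ is continuous and $\epsilon$ is arbitrary, we have proved the required estimate for $k=\lfloor\kappa n\rfloor$, for each fixed $\kappa\in(0,\delta)$. Apply it to a fine finite grid of values of $\kappa$. The matrix $M$ is almost surely in general position, so Lemma 2.1(b) and uniform continuity extend the estimate to all $1\le k\le d$. ∎

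## 6 Conclusions and future work

On the exponential scale, the whole face vector of these polytopes is deterministic, agrees with the Gaussian mean, and does not depend on the distribution of the coordinates. The table compares our results with those known to us when $d$ is proportional to $n$.

| Quantity | Earlier work | Obtained here |
|---|---|---|
| Location of the weak threshold | Universal | — |
| Typical face numbers above the threshold, Gaussian coordinates | Upper bound from the mean | Exact rate |
| Typical face numbers above the threshold, general coordinates | Proportion of faces tends to zero | Exact, universal rate |

Three questions are left open.

1. We determine $N_k$ only up to a factor $e^{o(n)}$. In [BKMN21] the deterministic term becomes visible in the sharp asymptotics, and the distribution of the coordinates may enter here at the same order.
2. Bounded densities are needed for Lemma 2.3 and for general position. Polytopes with $\pm1$ coordinates have large non-simplicial faces and are not covered.
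3. Lemma 4.3 does not require $d$ to be proportional to $n$, but Lemma 2.3 does. A substitute for the latter is needed in the regime $d=o(n)$.

## Appendix A Stability of approximate faces

We prove Lemma 2.3. Constants $C$ may depend on $\epsilon$, $K$ and $C_0$. We first show that, for a small enough $\zeta>0$, the following hold with probability at least $1-e^{-n/2}$.

(i) For every $(y,v)\in\Omega_{d'}$, at most $d'+\epsilon n/3$ indices have a label with $|\xi_e|\le\zeta$.

(ii) Every non-zero $z\in\ker M^T$ has more than $d-\epsilon n/3$ entries with $|z_i|\ge\zeta|z|/\sqrt n$.

Work on the event $\|M\|\le C_1\sqrt n$.

For (i), take a $\zeta$-net of $\Omega_{d'}$ with at most $(C/\zeta)^{d'+1}$ points. Passing to the nearest net point changes the slack vector by at most $C\zeta\sqrt n$ in norm. It therefore changes all but $\epsilon n/12$ slacks by at most $C\zeta$. If (i) fails, some net point has at least $d'+\epsilon n/4$ indices with a slack of absolute value at most $C\zeta$. By independence of the rows and the density bound, this has probability at most
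$$(C/\zeta)^{d'+1}\,2^n\,(C\zeta)^{d'+\epsilon n/4}\le C^n\zeta^{\epsilon n/4-1}.$$

If (ii) fails, a unit vector in $\ker M^T$ lies within $3\zeta$ of a point $z_0$ in a $\zeta$-net of the unit vectors supported on at most $d-\epsilon n/3$ indices. Then $|M^Tz_0|\le3C_1\zeta\sqrt n$. The $d\ge\epsilon n$ entries of $M^Tz_0$ are independent with bounded densities, so this has probability at most
$$2^n(3/\zeta)^{d-\epsilon n/3}(C\zeta)^d\le C^n\zeta^{\epsilon n/3}.$$
For small $\zeta$, both bounds are below $e^{-n}$ for large $n$.

Now assume (i) and (ii), and let $\mathcal E_F(y,v;M')\le tn$ at some $(y,v)\in\Omega_{d'}$. Since $x^2\le\psi(x)+\sqrt{\psi(x)}$,
$$\sum_{e\in F}\xi_e^2+\sum_{e\notin F}\min\{\xi_e,0\}^2\le t'n,\qquad t'=t+\sqrt{2t}.\tag{A.1}$$

Suppose $F$ is not a face of $M$. By Motzkin's transposition theorem there is $\mu\neq0$ with
$$\mu_e\ge0\ \ (e\notin F),\qquad\sum_e\mu_e=0,\qquad\sum_e\mu_ep_e=0 .$$

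If $\tau=2$, modify $\mu$ as follows. For each index, subtract from the weights of both its labels the smallest weight among its labels outside $F$. This preserves the first and third conditions, makes $\sum_e\mu_e\le0$, and leaves at most one non-zero weight per index. The result is non-zero. Indeed, if it vanished, the original identity $\sum_e\mu_e=0$ would show that nothing had been subtracted.

In both cases, $z_i=\sum_\sigma\sigma\mu_{(i,\sigma)}$ defines a vector in $\ker M^T$ with $|z|=|\mu|$. Also $\sum_e\mu_e\xi_e=v\sum_e\mu_e\le0$. By (A.1) and the Cauchy–Schwarz inequality,
$$\sum_{e\notin F}\mu_e\max\{\xi_e,0\}\le|\mu|\sqrt{t'n}.\tag{A.2}$$

By (i) and (ii), at least $\epsilon n/3$ labels satisfy both $|\mu_e|\ge\zeta|\mu|/\sqrt n$ and $|\xi_e|>\zeta$. By (A.1), at most $t'n/\zeta^2$ of them lie in $F$ or have negative slack. If $t'\le\epsilon\zeta^2/6$, the left side of (A.2) is therefore at least $\epsilon\zeta^2|\mu|\sqrt n/6$. This contradicts (A.2) once $\sqrt{t'}<\epsilon\zeta^2/6$. ∎

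## Appendix B Concentration and universality of the smoothed count

We prove Lemma 5.3. Fix a row $i$ and write $\mathcal E_F=\mathcal E_F^\circ+x$, where $x=x(F,\omega)$ collects the labels with index $i$. Then
$$0\le x\le4\big(C_0^2+(M_i\cdot y)^2\big).\tag{B.1}$$

Let $\langle\cdot\rangle_F$ be the average over $\omega\in\mathcal Y_I$ with weights proportional to $e^{-\beta\mathcal E_F}$. Let $\langle\!\langle\cdot\rangle\!\rangle$ be its further average over $F$, with weights proportional to the terms of $Z_I$. A superscript $\circ$ denotes the same objects built from $\mathcal E^\circ_F$; these do not depend on row $i$. Write $w_F^\circ$ for the normalised weights of $F$, and put
$$\theta_F=-\beta^{-1}\log\langle e^{-\beta x}\rangle^\circ_F\in\big[0,\langle x\rangle_F^\circ\big].$$
Then $Z_I/Z_I^\circ=\sum_Fw_F^\circ e^{-B\theta_F}$.

*(a)* By Jensen's inequality,
$$0\le\log Z_I^\circ-\log Z_I\le B\langle\!\langle x\rangle\!\rangle^\circ .$$
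By (B.1), sub-Gaussianity and Jensen's inequality again, the expectation of $\exp(\langle\!\langle x\rangle\!\rangle^\circ/C)$ over row $i$ is at most $2$.

Reveal the rows one at a time. As $Z_I^\circ$ does not depend on row $i$, the $i$-th martingale difference $\Delta_i$ of $\log Z_I$ is also that of $\log Z_I-\log Z_I^\circ$. Hence
$$\mathbb E\big[e^{|\Delta_i|/(CB)}\,\big|\,M_1,\dots,M_{i-1}\big]\le4 .$$
Bernstein's inequality for martingales gives (a).

*(b)* Fix $j\notin I$, so that $|y_j|\le n^{-2/5}$ on $\mathcal Y_I$, and write $\partial=\partial/\partial M_{ij}$. The functions $\psi(s)$ and $\psi(\min\{s,0\})$ are $C^3$. Their second and third derivatives are bounded, and their first derivatives are at most a constant times the square root of one plus their values. Thus
$$|\partial^lx|\le Cn^{-2l/5}(1+x)^{l/2},\qquad l=1,2,3.$$
Differentiating the two nested sums, and using Hölder's inequality and $B/\beta\le1$, we obtain
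$$|\partial^3\log Z_I|\le C\beta^3n^{-6/5}\,\big\langle\!\big\langle(1+x)^{3/2}\big\rangle\!\big\rangle.\tag{B.2}$$

We now remove row $i$ from the averaging weights. By the definition of $\theta_F$, the probability under $\langle\cdot\rangle_F$ that $x\ge\theta_F+s$ is at most $e^{-\beta s}$. Therefore
$$\langle(1+x)^{3/2}\rangle_F\le C(1+\theta_F)^{3/2}.$$
The weight of $F$ is proportional to $w_F^\circ e^{-B\theta_F}$, and $e^{-B\theta}$ decreases in $\theta$. Chebyshev's association inequality, followed by Jensen's inequality, gives
$$\big\langle\!\big\langle(1+x)^{3/2}\big\rangle\!\big\rangle\le C\sum_Fw^\circ_F(1+\theta_F)^{3/2}\le C\,\big\langle\!\big\langle(1+x)^{3/2}\big\rangle\!\big\rangle^\circ.\tag{B.3}$$

Replace the entries outside the columns $I$ by Gaussians one at a time. At each step, expand $\log Z_I$ to second order about $M_{ij}=0$. The expectations of the terms of order at most two agree, by Assumption 1. By (B.1)–(B.3), the remainder is at most
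$$C\beta^3n^{-6/5}\,|M_{ij}|^3\,\Big\langle\!\Big\langle\Big(1+|M_{ij}|+\Big|\sum_{l\ne j}M_{il}y_l\Big|\Big)^3\Big\rangle\!\Big\rangle^{\!\circ}.$$
The weights here are independent of row $i$, so the expectation of the remainder is at most $C\beta^3n^{-6/5}$. There are at most $n^2$ replacements, and the total error is $O(n^{4/5}\log^6n)=o(n)$. ∎
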